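\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{proof}[1][]{\noindent{\bf Proof#1:} }{\hspace*{\fill}$\square$\medskip\par}

\DeclareMathOperator{\cov}{cov}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}\,}
\def\dd{\,\mathrm{d}}
\def\LL{{\mathcal L}}
\def\one{{\bf 1}}
\def\ttau{{\widetilde\tau}}
\def\tod{\stackrel{d}{\to}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{1_{\{#1\}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the break laws for a chain of interacting Brownian particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aurzada, Betz and Lifshits determined when and where a slowly stretched harmonic chain of
Brownian particles breaks, in three regimes of pulling speed and noise. We give a short,
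self-contained proof of their three theorems.

The two slow regimes, which lead to a Gumbel law and to an exponential law, are treated by a
single argument. It\^o's formula for one exponential function per bond, combined with the
spectral gap, gives a linear integral equation for the survival probability. No results on
extremes of Gaussian processes are used.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

A string of Brownian particles joined by springs, held at one end and pulled at the other, is a
basic model for the rupture of a polymer. One asks at what time some bond first reaches a critical
length, and which bond it is. The answer depends on how the pulling speed $\eps$ compares with the
noise level $\sigma$.

Allman and Betz \cite{AB} studied the case of one mobile particle. For longer chains without
pulling, Lee \cite{Lee} predicted that each of the two outer bonds breaks half as often as an inner
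one. Aurzada, Betz and Lifshits \cite{ABL} proved this and found the limit law of the break time
under fast, moderately slow, and very slow pulling. The moderately slow regime is also the subject
of \cite{ABL2}. It was extended to non-quadratic potentials in \cite{ABL3}, where the result of
\cite{ABL} is used as an input.

The proof in \cite{ABL} cuts time into long and short blocks. It evaluates the exit probability in
a block by Pickands' lemma \cite{Pic}, decouples the blocks by the Kolmogorov--Rozanov theorem, and
rules out double exits by an entropy bound. This scheme is carried out separately for the two slow
regimes, and within each of them for the break times and for the break position.

The proof given here uses none of these tools, and it obtains all the slow-regime statements from
one equation. The exact prefactor, supplied in \cite{ABL} by Pickands' lemma, comes from the
integral $\int_0^\infty ye^{-y^2/2}\dd y=1$. Besides It\^o's formula and elementary inequalities,
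we need only the spectral gap of an Ornstein--Uhlenbeck process. The Markov property is essential,
so the method does not reproduce the auxiliary lemma of \cite{ABL} on general stationary Gaussian
processes.

Several ingredients have earlier sources. The splitting of the chain into a deterministic profile
and an Ornstein--Uhlenbeck process, and the passage to a stationary model, are from \cite{ABL}; we
derive them again in the form we need. Exponential boundary layer functions go back to Matkowsky
and Schuss \cite{MS}; see \cite{LMN} for a rigorous use of such functions in fixed smooth domains.
Applying the generator to a test function and replacing the result by its equilibrium mean is the
principle of the martingale approach to metastability \cite{BL,RS}. A rate equation for the survival
probability under a growing load is the usual ansatz in force spectroscopy \cite{ER}. The
contribution of this note is to justify such an equation for the chain in a few lines, by means of
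the decoupling inequality in Lemma~\ref{lem:dec}.

The model and the theorems are stated in Sections~\ref{sec:model} and~\ref{sec:results}.
Section~\ref{sec:prelim} contains two lemmas. Section~\ref{sec:fast} treats fast pulling, and
Section~\ref{sec:slow} treats both slow regimes.

\subsection{The model}\label{sec:model}

Fix $d\ge2$. (For $d=1$ there is no mobile particle.) For $\eps,\sigma\ge0$, let $X^0_t=0$ and
$X^d_t=d+\eps t$, and let
\begin{equation}\label{eq:model}
  \dd X^i_t=(X^{i+1}_t+X^{i-1}_t-2X^i_t)\dd t+\sigma\dd B^i_t,\qquad X^i_0=i,\qquad 1\le i\le d-1,
\end{equation}
where $B=(B^1,\dots,B^{d-1})$ is a standard Brownian motion. The bond lengths and break times are
\[
  \ell^i_t:=X^i_t-X^{i-1}_t,\qquad \tau^i:=\inf\{t\ge0:\ell^i_t=2\},\qquad
  \tau:=\min_{1\le i\le d}\tau^i .
\]
The average bond length reaches $2$ at time $t_\ast:=d/\eps$, with $t_\ast=\infty$ if $\eps=0$.
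We use the constants
\[
  v^2:=\frac{d-1}{2d},\qquad \gamma:=\sqrt2\,dv,\qquad
  c_i:=\frac{i(i-1)}2-\frac{d^2-1}6\quad(1\le i\le d),
\]
\[
  A_1:=A_d:=\frac d{d-1},\qquad A_i:=\frac{2d}{d-1}\quad(1<i<d).
\]
Note that $\sum_iA_i=2d$ and $\sum_ic_i=0$. All limits are taken as $\eps,\sigma\to0$.

\subsection{Main results}\label{sec:results}

Theorems~\ref{thm:fast}--\ref{thm:slow} are the main results of \cite{ABL}.

\paragraph{Fast pulling regime.}

\begin{thm}\label{thm:fast}
Suppose that $\sigma/\eps\to0$, the case $\sigma=0$ included. Then $\tau^i=t_\ast-c_i+o_P(1)$ for
every $i$. Moreover, $\P(\tau=\tau^d)\to1$, $\P(\tau=\tau^i)\to0$ for $i<d$, and
\[
  \tau=t_\ast-\frac{(d-1)(2d-1)}6+o_P(1).
\]
\end{thm}

\paragraph{Moderately slow pulling regime.}

\begin{thm}\label{thm:mod}
Suppose that $\sigma/\eps\to\infty$ and $\sigma^2|\ln\eps|\to0$. Then
\begin{equation}\label{eq:pos}
  \P(\tau=\tau^i)\to\frac{A_i}{2d}=
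  \begin{cases}\frac1{d-1},&1<i<d,\\[1mm] \frac1{2(d-1)},&i\in\{1,d\}.\end{cases}
\end{equation}
With $h:=\eps/\sigma$ and $\psi:=\ln(\sigma/\eps)$,
\[
  h\sqrt\psi\,\big(t_\ast-\tau^i-\gamma h^{-1}\sqrt\psi\big)\tod\chi_i\quad(1\le i\le d),\qquad
  h\sqrt\psi\,\big(t_\ast-\tau-\gamma h^{-1}\sqrt\psi\big)\tod\chi_0 .
\]
Here $\P(\chi_i\le r)=\exp(-a_ie^{-br})$, where $b:=\sqrt2/(vd)$, $a_i:=vdA_i/\sqrt{2\pi}$ for
$i\ge1$, and $a_0:=2vd^2/\sqrt{2\pi}$.
\end{thm}

\paragraph{Very slow pulling regime.}

\begin{thm}\label{thm:slow}
Suppose that $\sigma^2|\ln\eps|\to\infty$, or that $\eps=0$ and $\sigma>0$. Then \eqref{eq:pos}
holds and, with $\mathcal E$ a standard exponential variable,
\[
  \tau^i\,\frac{A_i\,e^{-(\sigma v)^{-2}/2}}{\sqrt{2\pi}\,\sigma v}\tod\mathcal E\quad(1\le i\le d),
  \qquad
  \tau\,\frac{2d\,e^{-(\sigma v)^{-2}/2}}{\sqrt{2\pi}\,\sigma v}\tod\mathcal E .
\]
\end{thm}

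\paragraph{One law for both slow regimes.}
Let $\varphi$ be the standard normal density. For $t\in\R$ put
\[
  u(t):=u_0-\kappa t,\quad u_0:=\frac1{\sigma v},\quad\kappa:=\frac\eps{d\sigma v},\qquad
  \lambda(t):=u(t)\varphi(u(t)),\quad\Lambda(t):=\int_0^t\lambda(r)\dd r .
\]
Thus $u(t)$ is the gap between the average bond length and the critical length, measured in
equilibrium standard deviations. Since $\varphi'(x)=-x\varphi(x)$,
\begin{equation}\label{eq:Lambda}
  \kappa\Lambda(t)=\varphi(u(t))-\varphi(u_0).
\end{equation}
For a nonempty set $I\subseteq\{1,\dots,d\}$, write $\tau_I:=\min_{i\in I}\tau^i$ and
$A_I:=\sum_{i\in I}A_i$. The next theorem says that bond $i$ breaks at rate $A_i\lambda(t)$.

\begin{thm}\label{thm:main}
Suppose that $\eps/\sigma\to0$, the case $\eps=0$ included. Let $T=T(\eps,\sigma)\in[0,t_\ast]$
satisfy $\Lambda(T)\to s\in(0,\infty)$. Then, for every $I$ and every $i\in I$,
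\begin{equation}\label{eq:main}
  \P(\tau_I>T)\to e^{-A_Is},\qquad
  \P(\tau_I=\tau^i\le T)\to\frac{A_i}{A_I}\big(1-e^{-A_Is}\big).
\end{equation}
\end{thm}

Theorems~\ref{thm:mod} and~\ref{thm:slow} follow by evaluating $\Lambda$. The same computation
covers the range between them; see Section~\ref{sec:eval}.

\paragraph{Idea of the proof.}
Let $y$ be the standardized distance of bond $i$ from breaking, and consider $f=e^{-uy}$. At the
break time, $f$ equals $1$ if bond $i$ has broken, and it is negligible otherwise. So the expected
integral of the drift of $f$ up to the break time is, essentially, the probability that bond $i$
breaks. The equilibrium mean of this drift over $\{y\ge0\}$ is $A_i\lambda(t)$ to leading order.
It remains to show that the drift at time $t$ is almost uncorrelated with survival up to time $t$,
which is done by Lemma~\ref{lem:dec}.

\section{Preliminaries}\label{sec:prelim}

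Throughout, $C$ denotes constants that depend only on $d$.

\subsection{Representation by an Ornstein--Uhlenbeck process}

Let $e_1,\dots,e_d$ be the standard basis of $\R^d$, let $\one:=\sum_ie_i$, and let
$H:=\one^\perp$. Define $D:\R^{d-1}\to H$ by $(Dx)_i:=x_i-x_{i-1}$, where $x_0:=x_d:=0$, and put
$K:=DD^\top$. Then
\[
  \ip z{Kz}=\sum_{i=1}^{d-1}(z_{i+1}-z_i)^2 .
\]
Hence $K\one=0$, and $K$ is positive definite on $H$. Let $\mu>0$ be its smallest eigenvalue there.
The vectors $n_i:=(e_i-\one/d)/(\sqrt2\,v)\in H$ satisfy
\begin{equation}\label{eq:normals}
  |n_i|=1,\qquad \ip{n_i}{n_j}=-\frac1{d-1}\quad(i\ne j),\qquad
  \ip{n_i}{Kn_i}=\frac{K_{ii}}{2v^2}=A_i,
\end{equation}
and $z_i=\sqrt2\,v\ip{n_i}z$ for $z\in H$.

Consider the Ornstein--Uhlenbeck process on $H$ given by
\begin{equation}\label{eq:OU}
  \dd Z_t=-KZ_t\dd t+\sqrt2\,D\dd B_t .
\end{equation}
Its generator is $\LL F=\operatorname{tr}(K\nabla^2F)-\ip{Kz}{\nabla F}$. Given $Z_0=z$, the law of
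$Z_t$ is $\mathcal N(e^{-Kt}z,\mathrm{Id}-e^{-2Kt})$. So the standard Gaussian measure $\nu$ on $H$
is invariant. We call $Z$ \emph{stationary} if $Z_0$ has law $\nu$ and is independent of $B$.

The semigroup $(P_t)$ of $Z$ satisfies
\begin{equation}\label{eq:gap}
  \|P_t\eta\|_{L^2(\nu)}\le e^{-\mu t}\|\eta\|_{L^2(\nu)}\qquad
  \text{for all $\eta\in L^2(\nu)$ with }\textstyle\int\eta\dd\nu=0 .
\end{equation}
Indeed, in an orthonormal eigenbasis of $K$, with eigenvalues $\mu_j\ge\mu$, the coordinates of $Z$
are independent one-dimensional Ornstein--Uhlenbeck processes. Products of Hermite polynomials of
degrees $k_j$ in these coordinates form an orthogonal basis of $L^2(\nu)$, and $P_t$ multiplies
them by $\exp(-t\sum_jk_j\mu_j)$; see \cite[Section 2.7.1]{BGL}.

\begin{lem}\label{lem:rep}
Let $c:=(c_1,\dots,c_d)\in H$. For any solution $Z$ of \eqref{eq:OU}, the vector of bond lengths is
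\[
  \ell_t=\one+\frac\eps d\,(t\one+c)+\frac\sigma{\sqrt2}\,Z_t
         -e^{-Kt}\Big(\frac\eps d\,c+\frac\sigma{\sqrt2}\,Z_0\Big).
\]
\end{lem}

\begin{proof}
By \eqref{eq:model}, we have $\dd\ell_t=(-K\ell_t+\eps e_d)\dd t+\sigma D\dd B_t$ and $\ell_0=\one$.
From $c_{i+1}-c_i=i$ we get $Kc=d\,e_d-\one$. Therefore the right-hand side solves the same linear
equation, with the same initial value.
\end{proof}

\subsection{A decoupling inequality}

\begin{lem}\label{lem:dec}
Let $Z$ be stationary and let $\zeta$ be any stopping time of $Z$, with values in $[0,\infty]$.
Then, for every $T>0$ and every measurable $g$ for which the right-hand side is finite,
\[
  \int_0^T\big|\cov\big(g(t,Z_t),\ind{\zeta>t}\big)\big|\dd t
  \le C\Big(\int_0^T\E|g(t,Z_t)|^{3/2}\dd t\Big)^{2/3}.
\]
\end{lem}

\begin{proof}
Fix $t$ and define $\eta$ by $\eta(Z_t)=\P(\zeta>t\,|\,Z_t)-\P(\zeta>t)$. This function is centered
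and bounded by $1$, and the covariance in question equals $\E[g(t,Z_t)\eta(Z_t)]$.

The events $E_k:=\{t-k-1<\zeta\le t-k\}$, for integers $0\le k\le t$, partition $\{\zeta\le t\}$,
and $E_k$ is determined by the path up to time $t-k$. Put $p_k(t):=\P(E_k)$, which is $0$ for
$k>t$. By the Markov property and \eqref{eq:gap}, with norms taken with respect to $\nu$,
\[
  \|\eta\|_2^2=\E\big[\eta(Z_t)\ind{\zeta>t}\big]
  =-\sum_{0\le k\le t}\E\big[1_{E_k}\,(P_k\eta)(Z_{t-k})\big]
  \le\|\eta\|_2\sum_{k\ge0}e^{-\mu k}\sqrt{p_k(t)} .
\]
Using $|\eta|\le1$ and the Cauchy--Schwarz inequality, we obtain
\[
  \|\eta\|_3^3\le\|\eta\|_2^2\le\omega(t):=\frac1{1-e^{-\mu}}\sum_{k\ge0}e^{-\mu k}p_k(t).
\]
By H\"older's inequality, the covariance is thus at most $\|g(t,\cdot)\|_{3/2}\,\omega(t)^{1/3}$ in
absolute value. Fubini's theorem gives $\int_0^\infty p_k(t)\dd t\le1$, so that
$\int_0^\infty\omega(t)\dd t\le(1-e^{-\mu})^{-2}$. H\"older's inequality in $t$ finishes the proof.
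\end{proof}

\section{Fast pulling regime}\label{sec:fast}

\begin{proof}[ of Theorem~\ref{thm:fast}]
Apply Lemma~\ref{lem:rep} with a stationary $Z$. It gives
\[
  \frac d\eps\,(\ell^i_t-2)=t-t_\ast+c_i+R^i_t,\qquad
  R_t:=\frac{d\sigma}{\sqrt2\,\eps}\big(Z_t-e^{-Kt}Z_0\big)-e^{-Kt}c .
\]
Let $m(t):=1+|t-t_\ast|$. By stationarity,
\[
  \E\sup_{t\ge0}\frac{|Z_t|^2}{m(t)^2}
  \le\E\sup_{0\le t\le1}|Z_t|^2\cdot\sum_{k\ge0}\ \sup_{k\le t\le k+1}m(t)^{-2}\le C .
\]
Also, $\sup_{t\ge0}e^{-\mu t}/m(t)\to0$ because $t_\ast\to\infty$. As $\sigma/\eps\to0$, it follows
that $\rho:=\sup_{t\ge0}|R_t|/m(t)\to0$ in probability.

On the event $\{\rho<1\}$ we have $\ell^i_t\to\infty$ as $t\to\infty$, so $\tau^i$ is finite.
Taking $t=\tau^i$ gives
\[
  |\tau^i-t_\ast+c_i|\le\rho\,m(\tau^i)\le\rho\,\big(1+|c_i|+|\tau^i-t_\ast+c_i|\big).
\]
Hence $\tau^i=t_\ast-c_i+o_P(1)$. The other claims follow from
$c_1<\dots<c_d=(d-1)(2d-1)/6$.
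\end{proof}

\section{Slow pulling regimes}\label{sec:slow}

In this section $\sigma\to0$ and $\eps/\sigma\to0$; equivalently, $u_0\to\infty$ and $\kappa\to0$.

\subsection{Result for the stationary model}

Start $Z$ at $z_0:=-\sqrt2\,\eps c/(d\sigma)$. Then the last term in Lemma~\ref{lem:rep} vanishes,
and
\begin{equation}\label{eq:hit}
  \tau^i=\inf\{t\ge0:\ip{n_i}{Z_t}\ge u_i(t)\},\qquad\text{where }u_i(t):=u(t+c_i).
\end{equation}
Let $\ttau^i$ be given by the same formula with a stationary $Z$, and put
$\ttau_I:=\min_{i\in I}\ttau^i$.

\begin{prop}\label{prop:stat}
Under the assumptions of Theorem~\ref{thm:main}, the limits \eqref{eq:main} hold with $\ttau^i$ and
$\ttau_I$ in place of $\tau^i$ and $\tau_I$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:stat}}

Fix $I$, and write $\zeta:=\ttau_I$ and $S(t):=\P(\zeta>t)$. All estimates below are uniform in
$t\in[0,T]$ and hold for sufficiently small $\sigma$ and $\eps/\sigma$.

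\medskip\noindent{\it Step 1: Preliminaries.}
We have $u(T)\ge0$, and $\varphi(u(T))=\varphi(u_0)+\kappa\Lambda(T)\to0$ by \eqref{eq:Lambda}.
Hence $u(T)\to\infty$. With $c_\ast:=\max_i|c_i|$, it follows that
\[
  u_\ast:=u(T+c_\ast)\to\infty,\qquad \lambda_\ast:=u_\ast\varphi(u_\ast)\to0 .
\]
On $(-\infty,T+c_\ast]$ we have $u\ge u_\ast\ge1$, so $\lambda$ is positive, nondecreasing, and at
most $\lambda_\ast$ there. By monotonicity, $\lambda_i(t):=\lambda(t+c_i)=u_i(t)\varphi(u_i(t))$
satisfies
\begin{equation}\label{eq:shift}
  \int_0^T|\lambda_i-\lambda|\dd t
  =\Big|\int_T^{T+c_i}\lambda\dd t-\int_0^{c_i}\lambda\dd t\Big|\le2c_\ast\lambda_\ast\to0 .
\end{equation}
In particular, $\int_0^T\lambda_i\dd t=O(1)$. Note also that $u_i(t)/u_j(t)\to1$.

Our test functions are
\[
  f_i(t,z):=\exp\big(u_i(t)\ip{n_i}z-u_i(t)^2\big).
\]
They satisfy
\begin{equation}\label{eq:small}
  \E f_i(t,Z_t)=e^{-u_i(t)^2/2}\le e^{-u_\ast^2/2}\to0 .
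\end{equation}
Put $\theta:=\zeta\wedge t$. For $F=f_i$ or $F=f_if_j$, It\^o's formula yields
\begin{equation}\label{eq:dynkin}
  \E F(\theta,Z_\theta)=\E F(0,Z_0)
  +\int_0^t\E\big[(\partial_r+\LL)F(r,Z_r)\,\ind{\zeta>r}\big]\dd r .
\end{equation}
The stochastic integral has mean zero, since $\E|\nabla F(r,Z_r)|^2$ is bounded on $[0,T]$ for
fixed $\eps$ and $\sigma$.

\medskip\noindent{\it Step 2: Two bonds are not close to breaking simultaneously.}
Let $i\ne j$. Then $F:=f_if_j=\exp(\ip wz-u_i^2-u_j^2)$ with $w:=u_in_i+u_jn_j$. Since
$\ip{n_i}{n_j}\le0$,
\[
  \E F(t,Z_t)=e^{|w|^2/2-u_i^2-u_j^2}\le e^{-(u_i^2+u_j^2)/2}.
\]
Differentiation gives $|(\partial_t+\LL)F|\le Cu_i(u_i+|z|)F$. The probability measure proportional
to $F\dd\nu$ is $\mathcal N(w,\mathrm{Id})$, under which $|z|$ has mean at most $Cu_i$. Therefore
\[
  \E|(\partial_t+\LL)F(t,Z_t)|\le Cu_i^2e^{-(u_i^2+u_j^2)/2}
  \le C\lambda_i(t)\lambda_j(t)\le C\lambda_\ast\lambda_i(t).
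\]
By \eqref{eq:dynkin},
\begin{equation}\label{eq:corner}
  \E(f_if_j)(\theta,Z_\theta)\le e^{-u_\ast^2}+C\lambda_\ast\int_0^T\lambda_i\dd r\to0 .
\end{equation}

\medskip\noindent{\it Step 3: The function $f_i$ detects a break at bond $i$.}
For $i\in I$ we claim that
\[
  \big|f_i(\theta,Z_\theta)-\ind{\zeta=\ttau^i\le t}\big|
  \le f_i(0,Z_0)+f_i(t,Z_t)+\sum_{j\in I\setminus\{i\}}(f_if_j)(\theta,Z_\theta).
\]
If $\zeta=0$, the first term on the right suffices, because $\ttau^i=0$ implies $f_i(0,Z_0)\ge1$.
If $\zeta>t$, the second term suffices. If $0<\zeta\le t$, then $f_j(\theta,Z_\theta)=1$ for every
$j$ with $\ttau^j=\zeta$. So either the left side vanishes, or it equals one of the terms of the
sum. This proves the claim.

For $\zeta>r$ we have $\ip{n_i}{Z_r}<u_i(r)$. Hence \eqref{eq:small}, \eqref{eq:dynkin} and
\eqref{eq:corner} give
\begin{equation}\label{eq:flux}
  \P(\zeta=\ttau^i\le t)=\int_0^t\E\big[g_i(r,Z_r)\,\ind{\zeta>r}\big]\dd r+o(1),
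\end{equation}
where $g_i(r,z):=\ind{\ip{n_i}z\le u_i(r)}\,(\partial_r+\LL)f_i(r,z)$.

Ties are negligible as well: on $\{\zeta=\ttau^i=\ttau^j\le t\}$ we have
$(f_if_j)(\theta,Z_\theta)\ge1$. By \eqref{eq:corner},
\begin{equation}\label{eq:ties}
  1-S(t)=\sum_{i\in I}\P(\zeta=\ttau^i\le t)+o(1).
\end{equation}

\medskip\noindent{\it Step 4: The break rate.}
Fix $i$ and $r\in[0,T]$, and abbreviate $u=u_i(r)$. Put
\[
  y:=u-\ip{n_i}z,\qquad \xi:=\ip{Kn_i-A_in_i}z .
\]
Then $f_i=e^{-uy}$, $\partial_rf_i=\kappa(u+y)f_i$, and
$\LL f_i=(A_iu^2-u\ip{Kn_i}z)f_i=u(A_iy-\xi)f_i$. Thus
\[
  g_i=\ind{y\ge0}\,e^{-uy}\,\big[u(A_iy-\xi)+\kappa(u+y)\big].
\]
By \eqref{eq:normals}, the vector $Kn_i-A_in_i$ is orthogonal to $n_i$. So, under $\nu$, the variable
$\xi$ is a centered Gaussian independent of $y$, and its variance depends only on $i$ and $d$. The
density of $y$ is $\varphi(u-y)=\varphi(u)e^{uy-y^2/2}$. Consequently,
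\begin{align*}
  \E g_i(r,Z_r)&=\varphi(u)\int_0^\infty\big[A_iuy+\kappa(u+y)\big]e^{-y^2/2}\dd y
     =\big(A_i+O(\kappa)\big)\lambda_i(r),\\
  \E|g_i(r,Z_r)|^{3/2}&\le Cu^{3/2}\varphi(u)\int_0^\infty(1+y)^{3/2}e^{-y^2/2}\,e^{-uy/2}\dd y
     \le Cu^{1/2}\varphi(u)\le Cu_\ast^{-1/2}\lambda_i(r).
\end{align*}
The second line shows that $\int_0^T\E|g_i(r,Z_r)|^{3/2}\dd r\to0$. By Lemma~\ref{lem:dec}, we may
therefore replace the integrand in \eqref{eq:flux} by $\E g_i(r,Z_r)\cdot S(r)$. The first line and
\eqref{eq:shift} now give
\begin{equation}\label{eq:rate}
  \P(\zeta=\ttau^i\le t)=A_i\int_0^t\lambda(r)S(r)\dd r+o(1).
\end{equation}

\medskip\noindent{\it Step 5: Solving the equation.}
Sum \eqref{eq:rate} over $i\in I$ and use \eqref{eq:ties}:
\[
  S(t)=1-A_I\int_0^t\lambda(r)S(r)\dd r+o(1),\qquad 0\le t\le T .
\]
Without the error term, this equation is solved by $e^{-A_I\Lambda(t)}$. Gronwall's inequality gives
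\[
  \sup_{0\le t\le T}\big|S(t)-e^{-A_I\Lambda(t)}\big|\le o(1)\,e^{A_I\Lambda(T)}\to0 ,
\]
which yields the first limit in \eqref{eq:main}. Substituting this into \eqref{eq:rate} at $t=T$
yields the second. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}

We compare the process started at $z_0\to0$ with the stationary one. Given $\delta>0$, fix $t_0$ so
large that all the laws $\mathcal N(e^{-Kt_0}z,\mathrm{Id}-e^{-2Kt_0})$ with $|z|\le1$ are within
total variation distance $\delta$ of $\nu$. By the Markov property, the laws of the two processes on
$[t_0,\infty)$ are then also within distance $\delta$.

For both processes, $\sup_{t\le t_0}|Z_t|$ is bounded in probability, while
$\min_{t\le t_0}u_i(t)\to\infty$. So, with probability tending to one, the hitting times
\eqref{eq:hit} are unchanged if the infimum is restricted to $t\ge t_0$. The laws of $(\tau^i)_i$
and $(\ttau^i)_i$ are therefore within total variation distance $\delta+o(1)$. As $\delta$ is
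arbitrary, the theorem follows from Proposition~\ref{prop:stat}. \hfill$\square$

\subsection{Proof of Theorems~\ref{thm:mod} and~\ref{thm:slow}}\label{sec:eval}

Put $q:=\kappa/\varphi(u_0)$, so that
\[
  \ln q=\ln(\eps/\sigma)+\frac1{2\sigma^2v^2}+O(1)\qquad\text{if }\eps>0 .
\]
Under the assumptions of Theorem~\ref{thm:mod} we have $q\to\infty$. Under those of
Theorem~\ref{thm:slow} we have $q\to0$, and hence also $\kappa\to0$. So Theorem~\ref{thm:main}
applies in both cases.

\paragraph{The break position.}
Fix $s>0$. By \eqref{eq:Lambda}, $\Lambda(t_\ast)=(\varphi(0)-\varphi(u_0))/\kappa\to\infty$; if
$\eps=0$, then $\Lambda(t_\ast)=\infty$. We may thus choose $T\in[0,t_\ast]$ with $\Lambda(T)=s$.
Apply \eqref{eq:main} with $I=\{1,\dots,d\}$ to
\[
  \P(\tau=\tau^i\le T)\le\P(\tau=\tau^i)\le\P(\tau=\tau^i\le T)+\P(\tau>T),
\]
and let $s\to\infty$. This proves \eqref{eq:pos}.

\paragraph{The break time when $q\to\infty$.}
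Fix $r\in\R$ and let $T:=t_\ast-h^{-1}(\gamma\sqrt\psi+r/\sqrt\psi)$. Since $\kappa=h/(vd)$,
\[
  u(T)=\kappa(t_\ast-T)=\sqrt{2\psi}+\frac r{vd\sqrt\psi},\qquad
  \frac{u(T)^2}2=\psi+br+o(1).
\]
By \eqref{eq:Lambda},
\[
  \Lambda(T)=\frac{vd}h\,\varphi(u(T))-\frac1q\ \to\ \frac{vd}{\sqrt{2\pi}}\,e^{-br}.
\]
Eventually $u(T)>0$ and $\varphi(u(T))>\varphi(u_0)$, which means that $T\in[0,t_\ast]$. Hence
\[
  \P\Big(h\sqrt\psi\,\big(t_\ast-\tau_I-\gamma h^{-1}\sqrt\psi\big)<r\Big)=\P(\tau_I>T)
  \to\exp\Big(-\frac{vdA_I}{\sqrt{2\pi}}\,e^{-br}\Big).
\]
The choices $I=\{i\}$ and $I=\{1,\dots,d\}$ complete the proof of Theorem~\ref{thm:mod}.

\paragraph{The break time when $q\to q_0\in[0,\infty)$.}
Fix $r>0$ and let $T:=r/\lambda(0)$. For $0\le x\le r$ we have $u(x/\lambda(0))=u_0-qx/u_0$. In
particular, $T\le t_\ast$ eventually, and
\[
  \Lambda(T)=\int_0^r\Big(1-\frac{qx}{u_0^2}\Big)\exp\Big(qx-\frac{q^2x^2}{2u_0^2}\Big)\dd x
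  \ \to\ \int_0^re^{q_0x}\dd x .
\]
Hence
\[
  \P\big(\lambda(0)\,\tau_I>r\big)\to\exp\Big(-A_I\int_0^re^{q_0x}\dd x\Big),
  \qquad\text{where }\lambda(0)=\frac{e^{-(\sigma v)^{-2}/2}}{\sqrt{2\pi}\,\sigma v}.
\]
For $q_0=0$, the choices $I=\{i\}$ and $I=\{1,\dots,d\}$ complete the proof of
Theorem~\ref{thm:slow}. \hfill$\square$

\medskip
The argument used the regime assumptions only through $\eps/\sigma\to0$ and the limit of $q$. So
\eqref{eq:pos} holds whenever $\eps/\sigma\to0$. In this range, the break time is asymptotically
Gumbel if $q\to\infty$, exponential if $q\to0$, and follows the Gompertz law of the last display if
$q\to q_0\in(0,\infty)$.

\begin{thebibliography}{99}

\bibitem{AB} M.~Allman and V.~Betz. Breaking the chain.
{\it Stochastic Process. Appl.} 119 (2009), 2645--2659.

\bibitem{ABL} F.~Aurzada, V.~Betz, and M.~Lifshits. Breaking a chain of interacting Brownian
particles. arXiv:1912.05168; {\it Ann. Appl. Probab.} 31 (2021), 2585--2611. Our comparisons refer
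to the arXiv version of December 2019.

\bibitem{ABL2} F.~Aurzada, V.~Betz, and M.~Lifshits. Breaking a chain of interacting Brownian
particles: a Gumbel limit theorem. {\it Teor. Veroyatn. Primen.} 66 (2021), 231--260.

\bibitem{ABL3} F.~Aurzada, V.~Betz, and M.~Lifshits. Universal break law for chains of Brownian
particles with nearest neighbour interaction. arXiv:2010.07706.

\bibitem{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux. {\it Analysis and Geometry of Markov Diffusion
Operators.} Springer, 2014.

\bibitem{BL} J.~Beltr\'an and C.~Landim. A martingale approach to metastability. arXiv:1305.5987.

\bibitem{ER} E.~Evans and K.~Ritchie. Dynamic strength of molecular adhesion bonds.
{\it Biophys. J.} 72 (1997), 1541--1555.

\bibitem{Lee} C.~F.~Lee. Thermal breakage of a discrete one-dimensional string.
{\it Phys. Rev. E} 80 (2009), 031134.

\bibitem{LMN} D.~Le~Peutrec, L.~Michel, and B.~Nectoux. Eyring--Kramers formula for the mean exit
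time of non-Gibbsian elliptic processes: the non characteristic boundary case. arXiv:2509.17678.

\bibitem{MS} B.~J.~Matkowsky and Z.~Schuss. The exit problem for randomly perturbed dynamical
systems. {\it SIAM J. Appl. Math.} 33 (1977), 365--382.

\bibitem{Pic} J.~Pickands III. Upcrossing probabilities for stationary Gaussian processes.
{\it Trans. Amer. Math. Soc.} 145 (1969), 51--73.

\bibitem{RS} F.~Rezakhanlou and I.~Seo. Scaling limit of small random perturbation of dynamical
systems. arXiv:1812.02069.

\end{thebibliography}

\end{document}
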